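\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

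\subjclass[2020]{Primary 22A22, 55N91; Secondary 22D05, 58H05}
\keywords{Morita invariance, Bredon-Illman cohomology, locally compact groups, locally elliptic groups}

\begin{document}

\title{The Range of Morita Invariance for Twisted Bredon-Illman Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsi-Scull-Watts proved that twisted Bredon-Illman cohomology is Morita invariant for smooth actions of compact Lie groups. We determine how far this extends. For Lie groups acting on Hausdorff spaces, invariance holds on the level of cochains whenever no stabilizer contains a closed infinite cyclic subgroup. For locally compact groups, it holds whenever the stabilizers are locally elliptic. The actions need not be proper, and both conditions are sharp. For arbitrary actions of second countable Lie groups, we give an exact criterion for a bibundle to preserve the theory. We also extend the theory to a Morita invariant of topological groupoids, and prove that in the above ranges it is functorial for all bibundles.
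\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space with symmetries can usually be presented as a quotient in many ways. The modular orbifold, for instance, is the quotient of the upper half-plane by $\mathrm{SL}_2(\ZZ)$, and also the quotient of a $3$-manifold by a circle. Two actions present the same stack when their action groupoids $G\ltimes X$ and $H\ltimes Y$ are Morita equivalent. An invariant of actions is therefore an invariant of the quotient only if it respects Morita equivalence.

Bredon-Illman cohomology \cite{Br,Il} is built from the fixed sets $X^K$ of the closed subgroups $K\le G$, and these depend on the presentation. Mukherjee-Mukherjee \cite{MM} defined a twisted version, whose coefficient systems are functors on the discrete tom Dieck fundamental groupoid $\Pi(G\ltimes X)$. Farsi-Scull-Watts \cite{FSW} proved that this version is Morita invariant when $G$ and $H$ are compact Lie groups acting smoothly on manifolds.

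The definitions make sense for any continuous action, and one would like to remove the hypotheses altogether. This turns out to be impossible. Let $\RR$ rotate the circles of a cylinder, once at constant speed and once at a speed which varies from circle to circle. The two action groupoids are isomorphic as Lie groupoids. Yet the first has $H^1_\BI=0$ for every coefficient system, while the second has a coefficient system with uncountable $H^1_\BI$ (Example~\ref{x:ab}). The cause is that homomorphisms out of the stabilizer $\ZZ$ can be deformed.

This suggests that the right hypotheses concern the stabilizers. A locally compact group is \textbf{elliptic} if each of its elements lies in a compact subgroup; equivalently, if it has no closed subgroup isomorphic to $\ZZ$. It is \textbf{locally elliptic} if each of its compact subsets lies in a compact subgroup. For discrete groups, these conditions mean torsion and locally finite, respectively. Our main result combines Theorems~\ref{t:main} and~\ref{t:sharp}.

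\begin{maintheorem}
Let $G\ltimes X$ and $H\ltimes Y$ be Morita equivalent action groupoids, where $G,H$ are locally compact groups and $X,Y$ are Hausdorff spaces. Assume one of the following:
\begin{enumerate}
\item[(I)] $G$ and $H$ are Lie groups and the stabilizers are elliptic;
\item[(II)] the stabilizers are locally elliptic;
\item[(III)] $G$ and $H$ are totally disconnected.
\end{enumerate}
Then every biprincipal bibundle induces an equivalence $\Pi(G\ltimes X)\simeq\Pi(H\ltimes Y)$, and corresponding coefficient systems $\calB$ and $\calA$ have isomorphic cochain complexes. In particular, $H^\bullet_\BI(G\ltimes X;\calB)\cong H^\bullet_\BI(H\ltimes Y;\calA)$.

Conversely, let $G$ be a Lie group that is not elliptic (resp.\ a locally compact group that is not locally elliptic). Then there are Morita equivalent groupoids $G\ltimes X$ and $H\ltimes Y$, with $H$ Lie (resp.\ locally compact), and a coefficient system $\calA$, such that $H^1_\BI(H\ltimes Y;\calA)\ne0$ while $H^1_\BI(G\ltimes X;\calB)=0$ for every $\calB$.
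\end{maintheorem}

Thus (I) and (II) give the largest admissible classes of stabilizers, among classes closed under passage to closed subgroups. They cover every action with compact stabilizers, proper or not, and (III) covers every equivalence between actions of discrete groups.

We prove two complements. First, for arbitrary actions of second countable Lie groups, Theorem~\ref{t:criterion} says exactly which bibundles identify the fundamental groupoids, and shows that each such bibundle also identifies the cochain complexes. Second, Theorem~\ref{t:groupoids} gives a Morita invariant theory for topological groupoids, which agrees with that of \cite{MM} in cases (I)--(III). In these cases, and for Hausdorff Lie groupoids with compact isotropy, it is functorial for all bibundles (Theorem~\ref{t:functor}). Such functoriality was left open, for compact Lie groups, in \cite[Section 5]{FSW}.

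The earlier work on which we draw is as follows, beginning with the closest.
\begin{itemize}
\item From \cite{FSW} we take the plan of lifting simplices to a bibundle by means of graph subgroups. The lifting there rests on the equivariant local triviality of bundles for compact Lie groups. Our replacement for it is Theorem~\ref{t:fixed}.
\item Pronk-Scull proved Morita invariance for representable orbifolds, both of Bredon cohomology with restricted coefficients \cite{PS1} and of the fundamental groupoid \cite{PS2}. Actions of transitive groupoids are treated in \cite{FSW2}.
\item Global homotopy theory assigns homotopy types, and hence cohomology theories, to stacks; see Gepner-Henriques \cite{GH}, Juran \cite{Ju} for orbifolds, and Clough-Cnossen-Linskens \cite{CCL} for proper Lie groupoids. Local coefficients in that setting are developed by Konovalov-Prikhodko \cite{KP}. Probing a stack with classifying stacks of groups, as we do in Section~\ref{s:groupoids}, is an idea from this theory. There the probing groups are normally compact Lie groups, so the behavior of other stabilizers is not addressed.
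\item The rigidity of homomorphisms out of a \emph{compact} group is classical \cite{MoZ,CF,LW}. We need it for elliptic and locally elliptic groups, with continuous dependence on parameters.
\item Categories of equivariant simplices were used for discrete groups by Moerdijk-Svensson \cite{MS}.
\end{itemize}

Section~\ref{s:actions} fixes the setting and introduces the running examples. Section~\ref{s:simplices} shows that the fundamental groupoid and the cochains are both determined by a category of simplices. Section~\ref{s:fixed} proves the rigidity theorem on which the rest depends. Section~\ref{s:main} contains the Main Theorem and the criterion, and Section~\ref{s:groupoids} treats general groupoids and functoriality.

\section{Locally Compact Actions \& Bibundles}\label{s:actions}

This section collects the facts about groups and bibundles that we need. All maps and actions are continuous, and all actions are on the left. Topological groups are Hausdorff, as is the space $X$ in an action groupoid $G\ltimes X$. We write $G^0$ for the identity component, $G_x$ for a stabilizer, and $\TT=\RR/\ZZ$. We use freely that orbit maps are open, and that open surjections are quotient maps which are stable under products and base change.

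\begin{theorem}[Classical Structure Theory, \cite{HR,Iw,MoZ}]\label{t:structure}
Let $M$ be a locally compact group.
\begin{enumerate}
\item Each element of $M$ lies in a compact subgroup or generates a closed discrete copy of $\ZZ$.
\item Some open subgroup $M'\le M$ has a compact normal subgroup $N$ such that $M'/N$ is a connected Lie group. If $M^0$ is compact, then $M$ has a compact open subgroup.
\item If $M$ is connected, then it has a largest compact normal subgroup, with Lie quotient. If $M$ is connected and not compact, then it contains a closed copy of $\RR$.
\item If $M$ is compact, then its closed normal subgroups with Lie quotient form a downward directed family with trivial intersection.
\end{enumerate}
\end{theorem}

In particular, an elliptic group has compact identity component. Closed subgroups of (locally) elliptic groups are (locally) elliptic.

\begin{definition}[Types of Actions]
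Let $G$ be locally compact. The groupoid $G\ltimes X$ is of \textbf{type I} if $G$ is a Lie group and all stabilizers are elliptic, of \textbf{type II} if all stabilizers are locally elliptic, and of \textbf{type III} if $G$ is totally disconnected. These types overlap.
\end{definition}

\begin{definition}[Principal Bundles and Bibundles]
A \textbf{principal $H$-bundle} is an $H$-invariant open surjection $\lambda\colon Z\to X$ such that $(h,z)\mapsto(hz,z)$ is a homeomorphism $H\times Z\to Z\times_XZ$. Its \textbf{division map} $\dv\colon Z\times_XZ\to H$ is defined by $\dv(z',z)z=z'$. The bundle is \textbf{$G$-equivariant} if $Z$ is a $(G\times H)$-space and $\lambda$ is a $G$-map.

A \textbf{bibundle} from $G\ltimes X$ to $H\ltimes Y$ is such an equivariant bundle together with a $G$-invariant $H$-map $\rho\colon Z\to Y$. It is \textbf{biprincipal} if $\rho$ is a principal $G$-bundle, and the groupoids are then \textbf{Morita equivalent}.
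\end{definition}

We do not assume local triviality. The smooth bibundles of \cite{FSW} are a special case.

\begin{lemma}\label{l:descent}
Let $\lambda\colon Z\to X$ be a $G$-equivariant principal $H$-bundle, with $X$ Hausdorff.
\begin{enumerate}
\item The space $Z$ is Hausdorff. If $\lambda(z)=x$, then the stabilizer of $z$ is the graph of the continuous homomorphism $\zeta_z\colon G_x\to H$, $\zeta_z(g)=\dv(z,gz)$. Hence the closed subgroups fixing $z$ are the graphs $\Gamma^K_z$ of the restrictions of $\zeta_z$ to closed subgroups $K\le G_x$.
\item The functor $E\mapsto E/H$ is an equivalence from $(G\times H)$-spaces over $Z$ to $G$-spaces over $X$, with inverse $E'\mapsto Z\times_XE'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal of $Z$ is the closed subset $\dv^{-1}(1)$ of $Z\times_XZ$, which is closed in $Z\times Z$. The stabilizer of $z$ is the graph of $\zeta_z$ by definition, and a map whose graph is a subgroup is a homomorphism. This proves (1).

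Given $f\colon E\to Z$, the map $E\to Z\times_X(E/H)$ has inverse $(z,[e])\mapsto\dv(z,f(e))e$. The inverse is continuous because $Z\times_XE\to Z\times_X(E/H)$ is an open surjection. The map $(Z\times_XE')/H\to E'$ is an open continuous bijection. This proves (2).
\end{proof}

By (1), Morita equivalent actions have isomorphic stabilizers, so the conditions on stabilizers need only be checked on one side.

\begin{example}[\textbf{Groupoids A and B}]\label{x:ab0}
Let $\RR$ act on $\RR\times\TT$ by $s(t,\vartheta)=(t,\vartheta+s)$ (Groupoid A) or by $s(t,\vartheta)=(t,\vartheta+e^ts)$ (Groupoid B). The map $(s,t,\vartheta)\mapsto(e^ts,t,\vartheta)$ is an isomorphism of Lie groupoids from B to A. The stabilizers are infinite cyclic, so neither groupoid has any of the three types.
\end{example}

\begin{example}[\textbf{Groupoid C}]\label{x:c}
Let $G,H$ be closed subgroups of a locally compact group $L$. Then $L$ is a biprincipal bibundle between $G\ltimes(L/H)$ and $H\ltimes(G\backslash L)$. Both are of type II if $H$ is compact, and of type III if $L$ is totally disconnected. For a non-proper example of type I, take a cocompact lattice $G$ in $L=\mathrm{SL}_2(\RR)$, and let $H$ be generated by $-1$ and the unipotent upper triangular matrices.
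\end{example}

\section{Simplices and the Fundamental Groupoid}\label{s:simplices}

Here we recall the constructions of \cite{MM} and show that they depend only on one category. This will let us prove the invariance of the fundamental groupoid and of the cochains at the same time. In this section $G$ is any topological group, and $K,L$ denote closed subgroups.

\begin{definition}[Fundamental Groupoid]
The category $\Pi(G\ltimes X)$ has an object $x_K$ for each $K$ and $x\in X^K$. An arrow $x_K\to y_L$ is a class $[\bar g,p]$. Here $\bar g\colon G/K\to G/L$ is the $G$-map given by a point $gL\in(G/L)^K$, and $p$ is a path in $X^K$ from $x$ to $gy$. Two pairs $(\bar g_0,p_0)$ and $(\bar g_1,p_1)$ are identified if there is a path $\gamma$ in $(G/L)^K$ from $g_0L$ to $g_1L$ such that $p_1$ is homotopic to $p_0*\gamma y$ in $X^K$ relative to endpoints. Composition is $[\bar g_1,p_1]\circ[\bar g_0,p_0]=[\overline{g_0g_1},p_0*g_0p_1]$. A \textbf{coefficient system} is a contravariant functor from $\Pi(G\ltimes X)$ to abelian groups.
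\end{definition}

Let $\Aff$ be the category of standard simplices $\Delta_n=\langle d_0,\dots,d_n\rangle$ and affine maps, and let $f_j$ be the face maps.

\begin{definition}[Category of Equivariant Simplices]
The objects of $\calS(G,X)$ are the \textbf{equivariant simplices}, that is, the $G$-maps $\sigma\colon\Delta_n\times G/K\to X$. These correspond to maps $\Delta_n\to X^K$. An arrow $a\colon\sigma\to\tau$ is a $G$-map between the domains which satisfies $\tau a=\sigma$ and covers an affine map of simplices. It is \textbf{vertical} if it covers the identity.

For affine $\theta$, put $\theta^*\sigma=\sigma\circ(\theta\times\id)$, and let $\tilde\theta\colon\theta^*\sigma\to\sigma$ be the evident arrow. An arrow is \textbf{cartesian} if it is a vertical isomorphism followed by some $\tilde\theta$.
\end{definition}

The vertical arrows are the orbit twist maps of \cite{FSW}. Every arrow over $\theta$ factors uniquely as a vertical arrow followed by $\tilde\theta$, and $\calS(G,X)$ is a fibered category over $\Aff$.

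\begin{definition}[Cochains of a Fibered Category]\label{d:cochains}
Let $\calS$ be an essentially small category fibered over $\Aff$. Let $\Pi\calS$ be its localization at the cartesian arrows, and let $\calA$ be a contravariant functor from $\Pi\calS$ to abelian groups. An \textbf{$n$-cochain} assigns to each $\sigma$ over $\Delta_n$ an element $c(\sigma)\in\calA(\sigma)$, so that $c(\sigma)=\calA(a)c(\tau)$ for each vertical $a\colon\sigma\to\tau$. These form a group $S^n(\calS;\calA)$. For an affine map $\theta$ put
\[
(\theta_*c)(\sigma)=\calA(\tilde\theta)^{-1}c(\theta^*\sigma),
\qquad\text{and let}\qquad \delta=\sum_j(-1)^j(f_j)_*.
\]
\end{definition}

A vertical arrow $\sigma\to\tau$ restricts to a vertical arrow $\theta^*\sigma\to\theta^*\tau$, so $\theta_*c$ is a cochain. Also $(\theta\theta')_*=\theta_*\theta'_*$, so $\delta^2=0$.

\begin{remark}\label{r:formal}
A functor $F\colon\calS\to\calS'$ over $\Aff$ which preserves cartesian arrows induces a functor $\Pi\calS\to\Pi\calS'$ and a cochain map $F^*\colon S^\bullet(\calS';\calA)\to S^\bullet(\calS;\calA F)$. We call $F$ a \textbf{fibered equivalence} if it is fully faithful and each object of $\calS'$ is vertically isomorphic to one in its image. Such an $F$ has an inverse up to vertical natural isomorphism. Hence $\Pi\calS\to\Pi\calS'$ is an equivalence. Moreover $F^*$ is an isomorphism, since $S^n$ is the limit of $\calA$ over the fiber at $\Delta_n$.
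\end{remark}

\begin{proposition}[Simplices Determine the Theory]\label{p:localization}
Evaluation at $d_0$ induces an equivalence $\Pi\calS(G,X)\to\Pi(G\ltimes X)$. Under it, $S^\bullet(\calS(G,X);\calA)$ is the twisted Bredon-Illman complex $S^\bullet_\BI(G\ltimes X;\calA)$ of \cite{MM,FSW}.
\end{proposition}

\begin{proof}
The object $(d_0,L)_L$ of $\Pi(G\ltimes(\Delta_n\times G/L))$ is terminal. Indeed, given an arrow $[\bar g,p]$ to it from $(u,hL)_K$, take for $\gamma$ the reverse of the second coordinate of $p$. This shows that the arrow is given by $\bar h$ and the segment from $u$ to $d_0$.

Put $v(\sigma)=\sigma(d_0,K)_K$. For $a\colon\sigma\to\tau$, let $v(a)$ be the image under $\tau$ of the unique arrow $a(d_0,K)_K\to(d_0,L)_L$. By uniqueness $v$ is a functor, and it inverts cartesian arrows. We show that, for any category $\mathcal C$, composition with $v$ is an equivalence from functors $\Pi(G\ltimes X)\to\mathcal C$ to functors $F\colon\calS(G,X)\to\mathcal C$ inverting cartesian arrows.

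Let such an $F$ be given. Regard a path $p$ in $X^K$ as a $1$-simplex with vertex inclusions $\iota_0,\iota_1$, and put $T(p)=F(\iota_1)^{-1}F(\iota_0)$. The faces $p^{(j)}$ of a $2$-simplex in $X^K$ satisfy $T(p^{(1)})=T(p^{(0)})T(p^{(2)})$. So $T$ respects concatenation and homotopy relative to endpoints. A vertical arrow $a\colon p\to q$ of $1$-simplices, with restrictions $a_0,a_1$ to the vertices, gives
\begin{equation}\label{e:square}
T(q)F(a_0)=F(a_1)T(p).
\end{equation}
Regard $x_K$ as a $0$-simplex and $\bar g$ as a vertical arrow $(gy)_K\to y_L$. Set $\bar F(x_K)=F(x_K)$ and $\bar F[\bar g,p]=F(\bar g)T(p)$. A path $\gamma$ in $(G/L)^K$ is a vertical arrow from $\gamma y$ to the constant path at $y$, so \eqref{e:square} shows that $\bar F$ is well defined. Applied to the arrow $\id\times\bar g_0\colon g_0p_1\to p_1$, it shows that $\bar F$ respects composition.

The maps $F(\iota_0)\colon\bar Fv(\sigma)\to F(\sigma)$ are isomorphisms. To see that they are natural, let $a\colon\sigma\to\tau$ cover $\theta$. Then $v(a)=[\bar g,p]$, where $a(d_0,K)=(\theta(d_0),gL)$ and $p$ is the image of the segment from $\theta(d_0)$ to $d_0$. This segment and $\bar g$ define an arrow $e\colon p\to\tau$ with $e\iota_0=a\iota_0$ and $e\iota_1=\iota_0\bar g$. Therefore
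\[
F(\iota_0)F(\bar g)T(p)=F(e)F(\iota_0)=F(a)F(\iota_0),
\]
and $F\cong\bar Fv$.

Since $v(\iota_0)$ is an identity, a natural transformation $F_1v\Rightarrow F_2v$ is determined by its components at $0$-simplices. These components are natural on $\Pi(G\ltimes X)$, because $[\bar g,p]=v(\bar g)v(\iota_1)^{-1}v(\iota_0)$. This proves the first statement.

Finally, $v$ sends a vertical arrow to its value at $d_0$ with a constant path. It sends $\tilde f_j$ to an identity for $j>0$, and $v(\tilde f_0)^{-1}$ is the edge of $\sigma$ from $d_0$ to $d_1$. With these values, Definition~\ref{d:cochains} is the definition of $S^\bullet_\BI$ in \cite{MM,FSW}.
\end{proof}

Let $\varphi\colon X\to Y$ be equivariant along a homomorphism $\tilde\varphi\colon G\to H$. Composing with $\varphi$, and replacing each $K$ by the closure of $\tilde\varphi(K)$, gives functors $\varphi_\flat\colon\calS(G,X)\to\calS(H,Y)$ and $\Pi\varphi$ which commute with $v$. We write $\varphi^*\calA=\calA\circ\Pi\varphi$.

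\begin{lemma}\label{l:ff}
For every $G$-equivariant principal $H$-bundle $\lambda\colon Z\to X$, the functor $\lambda_\flat\colon\calS(G\times H,Z)\to\calS(G,X)$ is fully faithful.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:descent}(1), the domain of a simplex of $Z$ is $E=\Delta_n\times(G\times H)/\Gamma^K_z$ with $K$ closed. The domain of its image is $\Delta_n\times G/K=E/H$. Now apply Lemma~\ref{l:descent}(2).
\end{proof}

\section{Fixed Sections of Equivariant Bundles}\label{s:fixed}

In view of Lemma~\ref{l:ff}, what remains is to lift simplices. The goal of this section is the following.

\begin{theorem}[Fixed Sections]\label{t:fixed}
Let $K$ and $H$ be locally compact groups. Assume that \textup{(I)} both are Lie groups and $K$ is elliptic, or \textup{(II)} $K$ is locally elliptic, or \textup{(III)} $H$ is totally disconnected. Let $P\to\Delta_n$ be a $K$-equivariant principal $H$-bundle, where $K$ acts trivially on $\Delta_n$. Then $P$ has a section which is fixed pointwise by the graph of a single continuous homomorphism $K\to H$.
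\end{theorem}

The proof takes several lemmas. The first is the case $K=1$. Results of this kind go back to Serre \cite{Se}; we give a proof that fits our definition of a principal bundle.

\begin{lemma}\label{l:section}
Let $M$ be a locally compact group and $D$ a compact convex subset of a Euclidean space. Every principal $M$-bundle $\pi\colon P\to D$ has a section, and hence has one through any given point.
\end{lemma}

\begin{proof}
The space $P$ is Hausdorff by Lemma~\ref{l:descent}. We first show that it is locally compact. Fix $p_0\in P$ and a compact neighborhood $C$ of $1\in M$. Choose an open set $U\ni p_0$ with $\dv(U\times_DU)\subseteq C$. The projection $P\times_DU\to P$ is open, so $\overline U\times_DU$ lies in the closure of $U\times_DU$. Hence $\dv(\overline U\times_DU)\subseteq C$.

Let $B\subseteq\pi(U)$ be a compact neighborhood of $\pi(p_0)$, and let $(p_i)$ be a net in $\overline U\cap\pi^{-1}(B)$. Passing to a subnet, $\pi(p_i)\to\pi(q)$ for some $q\in U$. Since $\pi$ is open, along a further subnet there are $q_i\in U$ with $q_i\to q$ and $\pi(q_i)=\pi(p_i)$. Along a further subnet $\dv(p_i,q_i)$ converges in $C$, and then $p_i$ converges. So $\overline U\cap\pi^{-1}(B)$ is a compact neighborhood of $p_0$.

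\emph{Suppose $M$ is a connected or compact Lie group.} By Palais \cite[Section 4.1]{Pa}, a free action of a Lie group on a completely regular space is a locally trivial bundle, provided each point has a neighborhood $U$ for which $\{m: mU\cap U\neq\emptyset\}$ is relatively compact. We have just checked these hypotheses. A locally trivial bundle over $D$ is trivial.

For the other cases, note that if $N\le M$ is closed, then $P\to P/N$ is a principal $N$-bundle. A section of $P/N\to D$ therefore determines a principal $N$-subbundle of $P$. If $N$ is normal, then $P/N\to D$ is a principal $M/N$-bundle.

\emph{Suppose $M$ is compact.} Then $P$ is compact. Consider the closed sets $Q\subseteq P$ for which there is a closed subgroup $N$ such that each fiber of $Q\to D$ is one $N$-orbit. By compactness, each such $Q$ is a principal $N$-bundle, and the intersection of a chain of such sets is another. Choose a minimal $Q$ by Zorn's Lemma. If its group $N$ were non-trivial, it would have a proper closed normal subgroup $N'$ with Lie quotient. A section of $Q/N'$ would then contradict minimality. So $N=1$, and $Q$ is a section.

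\emph{In general}, take $N\le M'\le M$ as in Theorem~\ref{t:structure}(2). The map $P/M'\to D$ is open, and it is injective on the image of any open $U$ with $\dv(U\times_DU)\subseteq M'$. So it is a local homeomorphism. Over a small compact convex neighborhood of any point, $P$ thus has an $M'$-subbundle. This has an $N$-subbundle by the Lie case, and a section by the compact case. Hence $P$ is locally trivial, and so trivial.
\end{proof}

\begin{definition}[Deformations]
Let $K$ act by automorphisms $m\mapsto{}^km$ on a locally compact group $M$. A \textbf{deformation} is a map $\Delta_n\times K\to M$, $(u,k)\mapsto c_u(k)$, such that
\[
c_u(kl)=c_u(k)\,{}^kc_u(l)\qquad\text{and}\qquad c_{d_0}=1.
\]
Each $c_u$ defines an action $k*_um=c_u(k)\,{}^km$ on the space $M$. Its fixed set $\Fix_u$ is empty or a left coset of $M^K$. A \textbf{trivialization} is a map $b\colon\Delta_n\to M$ with $b_u\in\Fix_u$ for all $u$; that is, $c_u(k)=b_u({}^kb_u)^{-1}$.
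\end{definition}

Replacing $b_u$ by $b_ub_{d_0}^{-1}$, we always assume that $b_{d_0}=1$. A deformation takes values in $M^0$, so in looking for a trivialization we may assume that $M$ is connected. The next lemma is classical rigidity with parameters, proved by the center of mass method of Grove-Karcher \cite{GK}.

\begin{lemma}\label{l:compactK}
If $K$ is compact and $M$ is a Lie group, then every deformation has a trivialization.
\end{lemma}

\begin{proof}
Fix $u_0\in\Delta_n$. We claim that near $u_0$ there is a continuous map $u\mapsto\beta_u\in M$ with
\begin{equation}\label{e:local}
c_u(k)=\beta_u\,c_{u_0}(k)\,({}^k\beta_u)^{-1}.
\end{equation}
Replace ${}^km$ by $c_{u_0}(k)\,{}^km\,c_{u_0}(k)^{-1}$ and $c_u(k)$ by $c_u(k)c_{u_0}(k)^{-1}$. This preserves the cocycle identity and reduces the claim to the case $c_{u_0}=1$.

A $K$-invariant inner product on the Lie algebra of the connected group $M$ gives a left-invariant metric for which every action $*_u$ is isometric. This metric is complete, with bounded curvature and positive injectivity radius. By \cite[Theorem 1.2]{Ka} there is therefore an $r>0$ such that, for any probability measure $\mu$ supported in a ball of radius $r$, the function $m\mapsto\int\dist(m,\cdot)^2\,d\mu$ has a unique minimum point.

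For $u$ near $u_0$, the orbit $K*_u1=c_u(K)$ lies within $r$ of $1$. Let $\beta_u$ be the minimum point of $m\mapsto\int_K\dist(m,k*_u1)^2\,dk$. This function is invariant under $*_u$, so $\beta_u$ is fixed by $*_u$. The function is jointly continuous in $(u,m)$, and its unique minimum point lies in the compact ball of radius $2r$ about $1$. So $\beta$ is continuous, proving the claim.

By \eqref{e:local}, $\Fix_u=\beta_u\Fix_{u_0}$ near $u_0$. Hence $\{(u,m):m\in\Fix_u\}\to\Delta_n$ is locally trivial. Its fiber over $d_0$ is non-empty, so it has a section.
\end{proof}

\begin{lemma}\label{l:locell}
If $K$ is locally elliptic and $M$ is locally compact, then every deformation has a trivialization.
\end{lemma}

\begin{proof}
The compact subgroups of $K$ form an upward directed family with union $K$.

\emph{Suppose $M$ is a Lie group.} Choose a compact subgroup $C\le K$ for which $\dim M^C$ is minimal. By Lemma~\ref{l:compactK}, the restriction of $c$ to $C$ has a trivialization $b$. Let $C'\supseteq C$ be another compact subgroup, with trivialization $b'$. The map $u\mapsto(b'_u)^{-1}b_u$ takes values in $M^C$ and equals $1$ at $d_0$. So it takes values in $(M^C)^0$, which equals $(M^{C'})^0$ by minimality. Thus $b$ is a trivialization for $C'$. Since $C'$ was arbitrary, $b$ is a trivialization for $K$.

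\emph{Suppose $M$ is compact.} Fix $u$ and a compact subgroup $C\le K$. Apply Theorem~\ref{t:structure}(4) to $M\rtimes C$ and intersect with $M$. This gives a downward directed family, with trivial intersection, of $C$-invariant closed normal subgroups $N\le M$ with Lie quotient. By Lemma~\ref{l:compactK}, the action $*_u$ of $C$ has a fixed point in each $M/N$. The preimages of these fixed sets form a directed family of non-empty compact subsets of $M$, so $C$ has a fixed point in $M$. Intersecting now over all $C$ shows that $\Fix_u\ne\emptyset$.

Thus $Q=\{(u,m):m\in\Fix_u\}$ is compact, and each fiber of $Q\to\Delta_n$ is one free orbit of the compact group $M^K$. So $Q$ is a principal $M^K$-bundle, and it has a section by Lemma~\ref{l:section}.

\emph{In general}, assume $M$ is connected and let $N$ be its largest compact normal subgroup. Then $N$ is $K$-invariant and $M/N$ is a Lie group. The image of $c$ in $M/N$ has a trivialization, which lifts by Lemma~\ref{l:section} to a map $b\colon\Delta_n\to M$ with $b_{d_0}=1$. Now $b_u^{-1}c_u(k)\,{}^kb_u$ is a deformation in $N$, so it has a trivialization $b'$. The product $bb'$ trivializes $c$.
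\end{proof}

An elliptic Lie group need not be locally elliptic, as infinite finitely generated torsion groups show. When $M$ is a Lie group, Schur's theorem closes this gap.

\begin{lemma}\label{l:ell}
If $K$ is an elliptic Lie group and $M$ is a Lie group, then every deformation has a trivialization.
\end{lemma}

\begin{proof}
Assume $M$ is connected, with Lie algebra $\mathfrak m$. The kernel $K'$ of the representation $j\colon K\to\GL(\mathfrak m)$ acts trivially on $M$. Each $k\in K'$ lies in a compact subgroup of $K'$, so Lemma~\ref{l:compactK} gives $c_u(k)=1$ for all $u$. Hence $c$ descends to the elliptic Lie group $K/K'$, and we may assume that $j$ is injective. By Lemma~\ref{l:locell}, it now suffices to show that $K$ is locally elliptic.

The group $K^0$ is compact. Let it act on $\operatorname{End}(\mathfrak m)$ by left multiplication. The invariant polynomials of a compact linear group are finitely generated and separate orbits. So for large $r$, the space $W$ of invariants of degree at most $r$ separates orbits. As $K^0$ is normal, $K$ acts on $W$ by left translation. If $k$ acts trivially, then $j(k)$ lies in the orbit of the identity matrix, so $k\in K^0$. Thus the discrete torsion group $K/K^0$ embeds in $\GL(W)$.

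By Schur's theorem, finitely generated torsion subgroups of $\GL(W)$ are finite \cite[Chapter 4]{We}. A compact subset of $K$ has finite image in $K/K^0$. It therefore lies in the preimage of a finite subgroup, which is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Choose a section $s$ by Lemma~\ref{l:section}. Put $\zeta_u=\zeta_{s(u)}\colon K\to H$; then $\zeta_u(k)$ is jointly continuous. Let $K$ act on $H$ by conjugation through $\zeta_{d_0}$. Then $c_u(k)=\zeta_u(k)\zeta_{d_0}(k)^{-1}$ is a deformation. It has a trivialization $b$: by Lemma~\ref{l:ell} in case (I), by Lemma~\ref{l:locell} in case (II), and because $H^0=1$ in case (III). This means that $\zeta_u=b_u\zeta_{d_0}b_u^{-1}$. Hence the section $u\mapsto b_u^{-1}s(u)$ is fixed by the graph of $\zeta_{d_0}$.
\end{proof}

\section{Morita Invariance and Its Limits}\label{s:main}

We now prove both halves of the Main Theorem. We then turn to Lie group actions with arbitrary stabilizers, where the answer depends on the bibundle.

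\begin{theorem}[Morita Invariance]\label{t:main}
Let $X\xleftarrow{\lambda}Z\xrightarrow{\rho}Y$ be a biprincipal bibundle between action groupoids $G\ltimes X$ and $H\ltimes Y$ which are both of type I, both of type II, or both of type III. Then $\Pi\lambda$ and $\Pi\rho$ are equivalences. For each coefficient system $\calA$ on $\Pi(H\ltimes Y)$ there is a coefficient system $\calB$ on $\Pi(G\ltimes X)$, unique up to isomorphism, with $\lambda^*\calB\cong\rho^*\calA$. Pullback gives isomorphisms of complexes
\[
S^\bullet_\BI(G\ltimes X;\calB)\xrightarrow{\ \cong\ }S^\bullet_\BI((G\times H)\ltimes Z;\rho^*\calA)\xleftarrow{\ \cong\ }S^\bullet_\BI(H\ltimes Y;\calA).
\]
\end{theorem}

\begin{proof}
Let a simplex of $X$ be given by $s\colon\Delta_n\to X^K$. Since $K$ is a closed subgroup of a stabilizer, Theorem~\ref{t:fixed} applies to the pullback bundle $s^*Z$. It yields a lift $\Delta_n\to Z^\Gamma$ of $s$, where $\Gamma$ is a graph over $K$. Thus $\lambda_\flat$ is surjective on objects, and it is a fibered equivalence by Lemma~\ref{l:ff}. By symmetry, so is $\rho_\flat$. All the assertions now follow from Remark~\ref{r:formal} and Proposition~\ref{p:localization}.
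\end{proof}

\begin{remark}
One may also build the fundamental groupoid and the cochains from compact subgroups only. For this variant, the same proof gives Morita invariance for \emph{all} actions of locally compact groups on Hausdorff spaces, by case (II) of Theorem~\ref{t:fixed}.
\end{remark}

The next theorem shows that the conditions on stabilizers cannot be relaxed. Its last case shows that local compactness is needed even for finite stabilizers.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $G$ be locally compact. In each case below there are a closed subgroup $K\le G$, an action groupoid $H\ltimes Y$ Morita equivalent to $G\ltimes X$ where $X=\RR\times G/K$, and a coefficient system $\calA$, such that
\begin{equation}\label{e:fail}
H^1_\BI(H\ltimes Y;\calA)\neq0,\qquad H^1_\BI(G\ltimes X;\calB)=0\ \text{ for every }\calB.
\end{equation}
\begin{enumerate}
\item $G$ is not elliptic. Here $H$ is a Lie group, and if $G$ is a Lie group then the actions and the bibundle are smooth.
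\item $G$ is not locally elliptic. Here $H$ is locally compact.
\item $G$ is non-trivial. Here $H$ is a topological group.
\end{enumerate}
\end{theorem}

All three cases come from one construction.

\begin{lemma}\label{l:counter}
Let $K\le G$ be closed and let $N$ be a topological group. Suppose that $\zeta\colon\RR\times K\to N$ is a continuous family of homomorphisms $\zeta_t$ which are not all conjugate. Let $X=\RR\times G/K$, and let $H=K\times N$ act on $Y=\RR\times N$ by $(k,n)(t,m)=(t,\zeta_t(k)mn^{-1})$. Then $H\ltimes Y$ is Morita equivalent to $G\ltimes X$, and \eqref{e:fail} holds for some $\calA$.
\end{lemma}

\begin{proof}
Let $G$ act on $Z=G\times Y$ by left translation, and let $H$ act by $(k,n)(g,y)=(gk^{-1},(k,n)y)$. The maps $\lambda(g,t,m)=(t,gK)$ and $\rho(g,y)=y$ make $Z$ a biprincipal bibundle.

Each simplex of $X$ lies over a singular simplex $s$ of $\RR$, which vertical arrows preserve. It has a unique vertical arrow to $s\times\id\colon\Delta_n\times G/K\to X$. Hence $S^\bullet_\BI(G\ltimes X;\calB)$ is the singular cochain complex of $\RR$ with local coefficients, and its first cohomology vanishes.

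Call a closed subgroup $L\le H$ \emph{large} if it projects onto $K$. Put $\calA(y_L)=0$ if $L$ is large, and $\calA(y_L)=\ZZ$ otherwise. A subgroup containing a conjugate of a large subgroup is large, so $\calA$ is a subfunctor of the constant system $\ZZ$. Its cochains are the integer cochains that vanish on simplices with large group.

The stabilizer of $(t,m)$ is the graph of $m^{-1}\zeta_tm$. It is large, and it is the only large subgroup fixing $(t,m)$. Every $0$-simplex has a vertical arrow to one whose group is a full stabilizer, so $S^0_\BI(H\ltimes Y;\calA)=0$.

Let $\chi(t)=1$ if $\zeta_t$ is conjugate to $\zeta_0$, and $\chi(t)=0$ otherwise. View $\chi$ as a $0$-cochain of $Y$ with constant coefficients. If a large subgroup fixes $(t,m)$ and $(t',m')$, then their stabilizers coincide, so $\chi(t)=\chi(t')$. Thus $\delta\chi$ is a cocycle with coefficients in $\calA$. It is non-zero on the $1$-simplex with trivial group given by a path from $(0,1)$ to $(t,1)$, where $\chi(t)=0$. As there are no non-zero $0$-cochains, its class is non-zero.
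\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
In each case we produce a family as in Lemma~\ref{l:counter}.

(1) Take a closed subgroup $K\cong\ZZ$, and let $N=\RR$ and $\zeta_t(k)=tk$.

(2) By (1) we may assume that $G$ is elliptic. Then $G^0$ is compact, so $G$ has a compact open subgroup $U$. Choose a compact set lying in no compact subgroup, and enlarge it to a compact symmetric set $\Omega=U\Omega U\supseteq U$. The subgroup $K$ generated by $\Omega$ is open and not compact. Form its Cayley-Abels graph: the vertex set is $V=K/U$, and distinct vertices $kU,k'U$ are adjacent if $k^{-1}k'\in\Omega$. This graph is infinite, connected and locally finite, and $K$ acts transitively on $V$ with open stabilizers.

Consider the Laplacian $(\Lambda f)(v)=\sum_{w\sim v}(f(v)-f(w))$, which acts on $\RR^V$ and on $\TT^V$ and commutes with $K$. It is injective on finitely supported real functions, by the maximum principle. Its transpose, which is $\Lambda$ on $\RR^V$, is therefore surjective (a known fact; see \cite{CCD}). Choose $f\in\RR^V$ with $\Lambda f=1$. Let $M$ be the kernel of $\Lambda$ on $\TT^V$. Then $M$ is compact, and $N=M\rtimes K$ is locally compact. Define
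\[
\zeta_t(k)=\bigl(t(f-kf)\bmod 1,\ k\bigr).
\]
This lies in $N$ because $\Lambda(f-kf)=0$, and it is jointly continuous. It is a homomorphism in $k$, being the conjugate of $\zeta_0$ by $tf$ in $\TT^V\rtimes K$.

Suppose that $\zeta_t$ is the conjugate of $\zeta_0$ by $(m,l)\in N$. Then $l$ is central in $K$, and $t(f-kf)=m-km$ in $\TT^V$ for all $k$. So $tf-m$ is $K$-invariant, hence constant. Applying $\Lambda$ gives $t\in\ZZ$. Thus $\zeta_{1/2}$ is not conjugate to $\zeta_0$.

(3) Take $K=G$. Let $N$ be the Hartman-Mycielski group \cite{HM} of right-continuous step functions $[0,1)\to G$, with the topology of convergence in measure. Let $\zeta_t(k)$ equal $k$ at points less than $t$, and $1$ elsewhere. Then $\zeta_0$ is trivial and $\zeta_1$ is not.
\end{proof}

A particular bibundle may of course preserve the theory even when the stabilizers are not elliptic. For Lie groups we can say exactly when.

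\begin{theorem}[Criterion for Arbitrary Lie Group Actions]\label{t:criterion}
Let $G$ and $H$ be second countable Lie groups, and let $\lambda\colon Z\to X$ be a $G$-equivariant principal $H$-bundle over a Hausdorff space. The following are equivalent.
\begin{enumerate}
\item $\Pi\lambda$ is full.
\item Whenever $K\le G$ is closed and $z,z'$ lie over one path component of $X^K$, the groups $\Gamma_z^K$ and $\Gamma_{z'}^K$ are conjugate under $N_G(K)^0\times H$.
\item $\Pi\lambda$ is an equivalence, and $\lambda^*$ is an isomorphism of cochain complexes for every coefficient system.
\end{enumerate}
In particular, the conclusion of Theorem~\ref{t:main} holds for a biprincipal bibundle between actions of such groups if and only if both $\lambda$ and $\rho$ satisfy \textup{(2)}.
\end{theorem}

The point is to pass from conjugacy at each parameter to continuous conjugacy. For smooth actions on manifolds the next lemma is standard, and we adapt its proof by smoothing functions along the orbits.

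\begin{lemma}\label{l:orbit}
Let a second countable Lie group $L$ act on a space $W$ whose points are separated by continuous real functions. If $w\colon\Delta_n\to W$ has image in one orbit $O$, then $w(u)=l_uw(d_0)$ for some continuous $l\colon\Delta_n\to L$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions $f(x)=\int_L\phi(l)h(l^{-1}x)\,dl$, where $\phi\in C_c^\infty(L)$, $h\colon W\to\RR$ is continuous, and $dl$ is left Haar measure. These functions separate points. Since $f(mx)=\int\phi(ml)h(l^{-1}x)\,dl$, the set $\mathcal F$ is stable under translation, and $f(mx)$ is smooth in $m$ with derivatives jointly continuous in $(m,x)$.

Give $O$ its manifold structure as a homogeneous space, and let $r=\dim O$. Fix $u_0$ and put $x_0=w(u_0)$. Suppose that $\xi$ is in the Lie algebra of $L$ and that $f(\exp(t\xi)x_0)$ has zero derivative at $t=0$ for all $f\in\mathcal F$. By translation the derivative vanishes for all $t$, so $\exp(t\xi)$ fixes $x_0$. Hence there is an $f\in\mathcal F^r$ whose restriction to $O$ is a local diffeomorphism at $x_0$.

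Apply the implicit function theorem with parameter $u$. On a connected neighborhood of $u_0$ we get a continuous map $u\mapsto\beta_u\in L$, with $\beta_{u_0}=1$, such that $\beta_uw(u)$ is a regular point of $f|_O$ with value $f(x_0)$. Such points form a discrete, hence countable, subset of the manifold $O$. A countable connected subset of $W$ is a point, since every continuous real function is constant on it. So $w(u)=\beta_u^{-1}x_0$ near $u_0$. Thus $w$ is continuous as a map to the manifold $O$, and it lifts along the bundle $L\to O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Clearly (3) implies (1). Assume (1), and let $p$ be a path in $X^K$ from $\lambda(z)$ to $\lambda(z')$. Write $\Gamma=\Gamma^K_z$ and $\Gamma'=\Gamma^K_{z'}$. The arrow $[\bar1,p]$ is the image of an arrow $[\overline{(g,h)},\tilde p]\colon z_\Gamma\to z'_{\Gamma'}$. So there is a path from $K$ to $gK$ in $(G/K)^K$. Lift it to a path $g_t$ in $G$ with $g_0=1$. Changing $(g,h)$ within its $\Gamma'$-coset, we may assume $g=g_1$.

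The maps $k\mapsto g_t^{-1}kg_t$ are injective endomorphisms of the Lie group $K$, so they map $K^0$ onto itself. They preserve each component, by continuity in $t$. Hence they are bijective, and $g\in N_G(K)^0$. Now $(g,h)^{-1}\Gamma(g,h)\subseteq\Gamma'$, and both sides are graphs over $K$. So they are equal, which proves (2).

Assume (2), and let a simplex $\sigma$ be given by $s\colon\Delta_n\to X^K$. Lift $s$ to $\tilde s\colon\Delta_n\to Z$ by Lemma~\ref{l:section}. The group $L=N_G(K)^0\times H$ acts continuously on $W=\operatorname{Hom}(K,H)$, with the compact-open topology, by conjugating graphs. By (2), the map $u\mapsto\zeta_{\tilde s(u)}|_K$ has image in one orbit. Lemma~\ref{l:orbit} gives a continuous $l_u=(g_u,h_u)$ such that $l_u^{-1}\tilde s(u)$ is fixed by $\Gamma^K_{\tilde s(d_0)}$ for all $u$.

This is a simplex of $Z$. Its image $u\mapsto g_u^{-1}s(u)$ is vertically isomorphic to $\sigma$ through $(u,aK)\mapsto(u,ag_u^{-1}K)$. So $\lambda_\flat$ is a fibered equivalence by Lemma~\ref{l:ff}, and (3) follows from Remark~\ref{r:formal} and Proposition~\ref{p:localization}.
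\end{proof}

\section{Topological Groupoids \& Functoriality}\label{s:groupoids}

Invariance can fail because an equivariant simplex keeps its subgroup of $G$ constant, a condition which the groupoid cannot see. In this section we let the subgroup move. The result is a Morita invariant theory for general groupoids.

A \textbf{topological groupoid} $\calG$ will have open source and target maps and a Hausdorff object space $\calG_0$. No separation is assumed of its arrow space or of $\calG$-spaces. A \textbf{bibundle} from $\calG$ to $\calH$ is a space $Z$ with commuting actions along anchors $\lambda\colon Z\to\calG_0$ and $\rho\colon Z\to\calH_0$, each invariant under the other action, such that $\lambda$ is a principal $\calH$-bundle. As before, the equation $\zeta_z(g)gz=z$ defines homomorphisms $\zeta_z$ of isotropy groups. They are topological isomorphisms if $Z$ is biprincipal.

For a $\calG$-space $E$, define the $\calH$-space
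\[
Z_!E=(Z\times_{\calG_0}E)/\calG.
\]
It has the same orbit space as $E$. Bibundles compose by $Z'\circ Z=Z'_!Z$, and they form a bicategory whose equivalences are the biprincipal ones \cite{MeZ}. The spaces $Z'_!Z_!E$ and $(Z'\circ Z)_!E$ are the same quotient of $Z'\times_{\calH_0}Z\times_{\calG_0}E$, and the unit bibundle acts as the identity. So $Z_!$ is an equivalence of categories when $Z$ is biprincipal.

\begin{definition}[Simplices of a Groupoid]
An \textbf{$n$-simplex} of $\calG$ is a $\calG$-space $E$ with an invariant map to $\Delta_n$, isomorphic over $\Delta_n$ to a quotient $P/K$ of the following kind. The topological group $K$ acts trivially on $\Delta_n$, the space $P$ is a bibundle from $K\ltimes\Delta_n$ to $\calG$, and each $\zeta_p$ is a closed embedding of $K$ in an isotropy group.

Let $\widehat\calS(\calG)$ be the category of simplices and $\calG$-maps covering affine maps. It is essentially small, and is fibered over $\Aff$ by pullback. Put $\widehat\Pi(\calG)=\Pi\widehat\calS(\calG)$, and let $\widehat S^\bullet(\calG;\calA)$ and $\widehat H^\bullet(\calG;\calA)$ be the complex of Definition~\ref{d:cochains} and its cohomology.
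\end{definition}

\begin{theorem}[Extension to Topological Groupoids]\label{t:groupoids}\leavevmode
\begin{enumerate}
\item A biprincipal bibundle between topological groupoids induces an equivalence $\widehat\Pi(\calG)\simeq\widehat\Pi(\calH)$, and isomorphisms of the complexes $\widehat S^\bullet$ for corresponding coefficient systems.
\item If $G\ltimes X$ is of type I, II or III, then $\widehat\Pi(G\ltimes X)\simeq\Pi(G\ltimes X)$ and $\widehat S^\bullet\cong S^\bullet_\BI$.
\item If $\calG_0=U\cup V$ with $U$ and $V$ open and invariant, then for any coefficient system and its restrictions there is a long exact sequence
\[
\cdots\to\widehat H^n(\calG)\to\widehat H^n(\calG|_U)\oplus\widehat H^n(\calG|_V)\to\widehat H^n(\calG|_{U\cap V})\to\widehat H^{n+1}(\calG)\to\cdots.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $Z_!(P/K)=(Z\circ P)/K$, and the homomorphisms attached to $Z\circ P$ are the composites $\zeta_z\zeta_p$. So $Z_!$ and its inverse preserve simplices, and they give a fibered equivalence. Apply Remark~\ref{r:formal}.

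(2) A $(G\ltimes X)$-space is a $G$-space over $X$. Taking $P=\Delta_n\times G$ shows that $\calS(G,X)$ is a full subcategory of $\widehat\calS(G\ltimes X)$. For a general simplex $P/K$, the space $P$ is a $K$-equivariant principal $G$-bundle, and $K$ is isomorphic to a closed subgroup of a stabilizer. By Theorem~\ref{t:fixed}, $P$ has a section fixed by the graph of one closed embedding $\zeta\colon K\to G$. This section identifies $P/K$ with $\Delta_n\times G/\zeta(K)$. So the inclusion is a fibered equivalence, and Proposition~\ref{p:localization} applies.

(3) A simplex $E$ determines a singular simplex $s\colon\Delta_n=E/\calG\to\calG_0/\calG$, which vertical arrows preserve. Hence $\widehat S^n=\prod_sM(s)$, where $M(s)$ is the limit of the coefficient system over the simplices lying above $s$. The operators $\theta_*$ come from functorial maps $M(s\theta)\to M(s)$. Call $s$ small if it lies in $U/\calG$ or in $V/\calG$. The product over small $s$ is a quotient complex $\widehat S^\bullet_{\mathrm{sm}}$, and the sequence
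\[
0\to\widehat S^\bullet_{\mathrm{sm}}\to\widehat S^\bullet(\calG|_U)\oplus\widehat S^\bullet(\calG|_V)\to\widehat S^\bullet(\calG|_{U\cap V})\to0
\]
is exact factor by factor.

Barycentric subdivision, as in the proof of \cite[Proposition 2.21]{Ha}, gives an operator $D$ which vanishes on small simplices and for which $R=1-\partial D-D\partial$ has small values. That proof assigns to each $s$ a finite formal sum $\sum n_\theta\theta$ of affine maps, where $\theta$ stands for $s\theta$, and its identities hold for these formal sums. Any such assignment acts on our cochains by $c\mapsto(s\mapsto\sum n_\theta\,\theta_*c(s\theta))$, compatibly with composition. The resulting cochain map $R^*$ is homotopic to the identity, factors through $\widehat S^\bullet_{\mathrm{sm}}$, and does not change values at small simplices. So $\widehat S^\bullet\to\widehat S^\bullet_{\mathrm{sm}}$ is a homotopy equivalence, and (3) follows.
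\end{proof}

We next allow bibundles that are not biprincipal. Working with $Z_!$ avoids the choices of base points made in \cite{FSW}.

\begin{theorem}[Functoriality for Bibundles]\label{t:functor}
Fix one of the following four classes: action groupoids of type I, of type II, or of type III, or Hausdorff Lie groupoids with compact isotropy groups. Each bibundle $Z$ from $\calG$ to $\calH$ within the class induces a functor $Z_\flat\colon\widehat\calS(\calG)\to\widehat\calS(\calH)$ over $\Aff$ which preserves cartesian arrows. This makes $\widehat\calS$ and $\widehat\Pi$ pseudofunctors on the bicategory of bibundles.

Consequently, $\widehat S^\bullet$ is a contravariant functor on the category of pairs $(\calG,\calB)$, in which an arrow $(\calG,\calB)\to(\calH,\calA)$ is an isomorphism class of pairs $(Z,\ \eta\colon\calA Z_\flat\Rightarrow\calB)$.
\end{theorem}

\begin{proof}
Let $\kappa$ denote the quotient which identifies topologically indistinguishable points. The map $E\to\kappa E$ is an open surjection, and the anchor, the action and the map to $\Delta_n$ all descend along it. Put $Z_\flat E=\kappa Z_!E$. We first check that this is a simplex. Write $E=P/K$ and $P'=Z\circ P$, so that $Z_!E=P'/K$.

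If $\calH=H\ltimes Y$ is in one of the first three classes, then Theorem~\ref{t:fixed} gives $P'/K\cong\Delta_n\times H/\zeta(K)$. So $Z_\flat E\cong\Delta_n\times H/\overline{\zeta(K)}$ is a simplex.

In the fourth class $K$ is compact. Each unit of $\calH$ has a neighborhood containing no non-trivial subgroup of an isotropy group. To see this, take coordinates $h\mapsto(\operatorname{source}(h),\nu(h))$ in which the units are given by $\nu=0$. The smooth function $\nu(hh')-\nu(h)-\nu(h')$ vanishes when $\nu(h)=0$ or $\nu(h')=0$, so it is $O(|\nu(h)||\nu(h')|)$. Thus $|\nu(h^2)|\ge\frac32|\nu(h)|$ for isotropy elements in a small neighborhood, and repeated squaring leaves that neighborhood.

Now let $C\le K$ be a closed subgroup. The set of $p\in P'$ for which $\zeta_p(C)$ is trivial is $\calH$-invariant. It is closed because $\calH$ is Hausdorff, and open by the previous paragraph and the compactness of $C$. As $P'/\calH=\Delta_n$ is connected, $K'=\ker\zeta_p$ is independent of $p$. So $P'/K$ is a simplex with group $K/K'$. It is the quotient of a Hausdorff space by a compact group, so it is Hausdorff and equals $Z_\flat E$.

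An open surjection which identifies only indistinguishable points becomes a homeomorphism under $\kappa$. For any $\calH$-space $E'$, the map $E'\to\kappa E'$ is of this kind. So are its base changes, and hence so is $Z'_!E'\to Z'_!\kappa E'$. It follows that $Z_\flat$ commutes with pullback along affine maps, and that $Z'_\flat Z_\flat\cong(Z'\circ Z)_\flat$. Simplices in the four classes are Hausdorff, so unit bibundles act as identities. All these isomorphisms are induced on quotients by the canonical maps of iterated fiber products. They are therefore coherent, and natural in isomorphisms of bibundles.

Finally, let $(Z,\eta)$ send a cochain $c$ to $E\mapsto\eta_E\,c(Z_\flat E)$. Cochains are compatible with vertical isomorphisms. So this map depends only on the isomorphism class of $(Z,\eta)$, and it respects composition.
\end{proof}

For action groupoids, Lemma~\ref{l:descent}(2) gives $Z_\flat\lambda_\flat\cong\rho_\flat$. Hence $\calA Z_\flat$ is the transferred system $\calB$ of Theorem~\ref{t:main} when $Z$ is biprincipal, and it is the system $\lambda_*\rho^*\calA$ of \cite{FSW} for smooth actions of compact Lie groups.

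We close by returning to the running examples.

\begin{example}[\textbf{Groupoids A and B}]\label{x:ab}
Groupoid A of Example~\ref{x:ab0} has the form $G\ltimes(\RR\times G/K)$. By the proof of Lemma~\ref{l:counter}, its group $H^1_\BI$ vanishes for every coefficient system.

On Groupoid B, let $\calA$ be the subfunctor of the constant system with $\calA(y_L)=\ZZ$ for $L=0$ and $\calA(y_L)=0$ otherwise. Two simplices with trivial group over the same singular simplex $t\colon\Delta_n\to\RR$ are vertically isomorphic: lift the difference of their angles to $\RR$ and multiply by $e^{-t(u)}$. A simplex with group $a\ZZ\ne0$ has $ae^{t(u)}\in\ZZ$ for all $u$, so $t$ is constant. Conversely, a simplex with constant $t$ has a vertical arrow to one with group $e^{-t}\ZZ$.

The cochains are therefore the singular cochains of $\RR$ which vanish on constant simplices. This is the complex of $\RR$ relative to its underlying discrete set, so $H^1_\BI\cong\ZZ^{\RR}/\ZZ$. Thus the classical theory distinguishes two isomorphic Lie groupoids. The theory $\widehat H^\bullet$ does not, by Theorem~\ref{t:groupoids}.
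\end{example}

\begin{example}[\textbf{Groupoid C}]
In Example~\ref{x:c}, let $H$ be compact and let $G\le L$ be any closed subgroup. By Theorem~\ref{t:main}, every twisted Bredon-Illman complex of $G\ltimes(L/H)$ is isomorphic to one for the compact group $H$ acting on $G\backslash L$, and conversely. Taking $L=\mathrm{SL}_2(\RR)$, $G=\mathrm{SL}_2(\ZZ)$ and $H=\mathrm{SO}(2)$ identifies the theories of the two presentations of the modular orbifold with which we began.
\end{example}

\end{document}
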